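\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\ord}{\operatorname{ord}}

\title{The range of duality for integral \'etale motivic cohomology over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
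\maketitle

\begin{abstract}
For every local field and every prime, we determine the dimensions, degrees
and weights in which the integral \'etale motivic cohomology of all smooth
projective varieties satisfies duality. This includes the $p$-part in
characteristic $p$, to which we extend Geisser's pairing.
\end{abstract}

\section{Introduction}
Let $K$ be a local field with finite residue field $k$ of characteristic $p$,
and let $X$ be a variety of dimension $d$ over $K$. Varieties over $K$ will
always be smooth, projective and geometrically connected, and we put
$$n+u=d+1,\qquad i+j=2d+2 .$$
Lichtenbaum \cite[\S 6]{LiMC} expected a duality for the \'etale motivic
cohomology of $X$. For $m$ prime to the characteristic of $K$, Geisser
\cite[\S 4]{G} constructed a pairing
\begin{equation}\label{pair}
H^j(X,\Z(u))/m\times {}_mH^{i+1}(X,\Z(n))\to\Q/\Z
\end{equation}
and proved that its left kernel vanishes. We first remove the hypothesis on $m$.

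\begin{theorem}\label{left}
The pairing \eqref{pair} exists for every $m\geq1$, and its left kernel vanishes.
\end{theorem}

Fix a prime $l$. We say that \emph{duality holds in degree $(i,n)$} if, for all
powers $m$ of $l$, both \eqref{pair} and the pairing obtained by exchanging
$(i,n)$ with $(j,u)$ are non-degenerate on both sides. For $l\neq\ch K$ the
groups are finite, and the condition says that \eqref{pair} is perfect, i.e.\
that the map $\delta$ of \cite{G} vanishes. A variety of dimension $d$ for which
duality fails in degree $(i,n)$ is called a \emph{counterexample of type
$(d,i,n)$}. By symmetry it suffices to consider $i\leq 2n$. Our main result
lists the types which occur.

\begin{theorem}\label{main}
Let $K$ be any local field, $l$ any prime, $d\geq0$ and $i\leq 2n$. If $i\leq1$
or $(d,i,n)=(1,2,1)$, then duality holds for all $X$. In the remaining cases,
there is a counterexample of type $(d,i,n)$ over $K$, respectively one with good
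reduction, if and only if the following condition holds:
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
 & any reduction & good reduction\\ \hline
$l\neq p$ & $n\leq i\leq 2d+1$, $n\leq d+1$ & $2n-1\leq i\leq 2d$\\
$l=p$, $\ch K=0$ & $i\leq 2d$ or $i=2n-1=2d+1$ & $i\leq 2d$\\
$l=p=\ch K$ & $n\leq i\leq 2d+1$, $n\leq d+1$ & $n\leq i\leq 2d$, $n\leq d+1$
\end{tabular}
\end{center}
\end{theorem}

For $l\neq p$, Geisser deduced from Kahn's finiteness theorem \cite{Kahn} that
duality holds for $i<n$, and for $i<2n-1$ if the reduction is good. (The second
row shows that $l$ has to differ from the residue characteristic here.) He
conjectured that it also holds for $i=n$, respectively $i=2n-1$. By the first
row, the former statement fails precisely for $2\leq n\leq d+1$, and the latter
precisely for $2\leq n\leq d$, over every local field.

Some entries of the table were known. Geisser gave counterexamples of types
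$(1,3,2)$ and $(2,4,2)$. Over $p$-adic fields, the varieties with infinite
torsion in $SK_1$ and $CH_0$ of Asakura and Saito \cite{AS} are counterexamples
of types $(1,2,2)$ and $(2,3,2)$ for $l\neq p$, so they already contradict the
conjecture in weight two. Asakura \cite{As} treated the second type for $l=p$.
On the positive side, the case $(1,2,1)$ is due to Lichtenbaum and Saito
\cite{LiCurve,Saito}, the case $(d,2d+1,d+1)$ with good reduction rests on
Yoshida's theorem \cite{Y}, and the case $(0,1,2)$ amounts to Merkurjev's
theorem on the torsion of $K_2$ \cite{Me}.

As in \cite{AS}, we use generic varieties for counterexamples away from the
characteristic. We replace Hodge theory by a weight argument on complete curves
in the moduli space of abelian surfaces, which works in all characteristics and
all weights. At the characteristic we use constant abelian varieties. The
positive part of the second row is proved globally, by killing a Selmer group
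through a twist of order $p$, following an idea of Mazur and Rubin \cite{MR}.
Inside the range of the table we do not decide which individual varieties
satisfy duality.

\medskip

Notation: Cohomology is \'etale, and continuous \cite{Ja} for $l$-adic
coefficients. For $n\geq0$, $\Z(n)$ is Bloch's complex, and for $n<0$ it is
$\bigoplus_{l\neq\ch K}\Q_l/\Z_l(n)[-1]$. We write ${}_mA$, $A\{l\}$ and $T_lA$
for the $m$-torsion, the $l$-primary torsion and the Tate module of an abelian
group $A$. A bar denotes base extension to a separable closure, and
$f:X\to\Spec K$ is the structure map. From now on $m=l^r$.

\section{Arbitrary local fields}
By Geisser and Levine \cite{GLp,GLl}, $\Z/m(n)$ is $\mu_m^{\otimes n}$ if
$l\neq\ch K$, and is $\nu_r(n)[-n]$, with $\nu_r(n)=W_r\Omega^n_{\log}$, if
$l=\ch K$. In both cases there are push-forward maps satisfying the projection
formula; in the second case one spreads out over $\F_p$ and applies \cite{Gros}.
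In particular we have a trace map
$$H^{2d+2}(X,\Z/m(d+1))\to H^2(K,\Z/m(1))={}_m\Br K\subseteq\Q/\Z .$$

\begin{proposition}\label{finite}
The pairing $H^j(X,\Z/m(u))\times H^i(X,\Z/m(n))\to\Q/\Z$ is non-degenerate on
both sides.
\end{proposition}

For $l\neq\ch K$ this follows from Poincar\'e duality and local Tate duality.
The other case is proved in Section \ref{charp}, independently of what follows.

Let $I^i_m(n)\subseteq H^i(X,\Z/m(n))$ be the subgroup $H^i(X,\Z(n))/m$. The
quotient by it is ${}_mH^{i+1}(X,\Z(n))$. Since
$H^i(X,\Z(n))_\Q=CH^n(X,2n-i)_\Q$, the group $H^i(X,\Z(n))$ is torsion if
$i>2n$ or $n<0$. It follows that $I^i_m(n)$ and $I^j_m(u)$ are orthogonal.
Indeed, in the limit over $r$ we obtain a pairing of the integral groups with
values in $\Z_l$. Either one of the two groups is torsion, or this pairing
factors through the torsion group $H^{2d+2}(X,\Z(d+1))$; so it vanishes.

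Thus the pairing of Proposition \ref{finite} induces \eqref{pair}, and the left
kernel is zero. This proves Theorem \ref{left}. For $l\ne\ch K$ we recover the
pairing of \cite{G}, which is compatible with finite coefficients. Duality holds
in degree $(i,n)$ if and only if each of $I^i_m(n)$ and $I^j_m(u)$ is the
annihilator of the other, for all $r$.

\begin{lemma}\label{crit}
\begin{enumerate}
\item If $H^{i+1}(X,\Z(n))\{l\}$ has finite exponent, then duality holds in
degree $(i,n)$.
\item If $i<2n$ and $T_lH^{i+1}(X,\Z(n))\neq0$, then duality fails in degree $(i,n)$.
\item If $X$ is a counterexample of type $(d,i,n)$, then $X\times(\PP^1)^e$ is
one of type $(d+e,i+2s,n+s)$ for $0\leq s\leq e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $m'$ be a power of $l$ killing the group. Then $I^i_m(n)$ is the image
of $H^i(X,\Z/mm'(n))$. By Proposition \ref{finite}, its annihilator is the
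kernel of $H^j(X,\Z/m(u))\to H^j(X,\Z/mm'(u))$. This is the image $J$ of the
Bockstein map from $H^{j-1}(X,\Z/m'(u))$. We have $J\subseteq I^j_m(u)$, hence
equality. The adjoint of this Bockstein map is, up to sign, the Bockstein map
$H^i(X,\Z/m(n))\to H^{i+1}(X,\Z/m'(n))$. So the annihilator of $J$ is the kernel
of the latter, which is $I^i_m(n)$.

(2) A divisible subgroup of $H^{i+1}(X,\Z(n))\{l\}$ pairs trivially with the
torsion group $H^j(X,\Z(u))$.

(3) By the projective bundle formula, the pairing for $X\times\PP^1$ in degree
$(i,n)$ is the sum of the pairings for $X$ in degrees $(i,n)$ and $(i-2,n-1)$.
\end{proof}

If $l\neq\ch K$, then $H^{i+1}(X,\Z(n))\{l\}$ is of cofinite type, and there is
an exact sequence of finitely generated $\Z_l$-modules
\begin{equation}\label{tate}
0\to\varprojlim_r I^i_{l^r}(n)\to H^i(X,\Z_l(n))\to T_lH^{i+1}(X,\Z(n))\to0 .
\end{equation}
Hence, for such $l$ and $i<2n$, duality holds if and only if $H^i(X,\Q_l(n))$ is
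spanned by \emph{motivic classes}, i.e.\ by the image of $H^i(X,\Z(n))$.

\begin{lemma}\label{top}
Let $n>d$. Assume that an integer $N\geq 1$ kills $H^2(K,\Z(n-d))\{l\}$ and the
cokernel of $f^*:H^1(K,\Z/m(u))\to H^1(X,\Z/m(u))$ for all $r$. Then duality
holds in degree $(2d+1,n)$.
\end{lemma}

\begin{proof}
Let $z$ be a closed point of degree $e$, and $y\in H^{2d+1}(X,\Z/m(n))$. The
class $y'=ey-[z]\cup f^*f_*y$ is killed by $f_*$, hence is orthogonal to the
image of $f^*$. So $Ny'=0$ by Proposition \ref{finite}. As $Nf_*y$ lifts to
$H^1(K,\Z(n-d))$, we get $Ney\in I^{2d+1}_m(n)$. Thus $Ne$ kills
$H^{2d+2}(X,\Z(n))\{l\}$, and Lemma \ref{crit}(1) applies.
\end{proof}

\begin{proposition}\label{pos}
Duality holds in each of the following cases:
\begin{enumerate}
\item $i\leq0$ or $i\geq2d+2$;
\item $(i,n)=(1,1)$;
\item $(d,i,n)=(1,2,1)$;
\item $(i,n)=(2d+1,d+1)$ and $X$ has good reduction.
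\end{enumerate}
\end{proposition}

\begin{proof}
(1) By symmetry let $i\leq0$. Then $H^i(X,\Q_l/\Z_l(n))$ is finite unless
$i=n=0$, and $H^1(X,\Z)=0$. So Lemma \ref{crit}(1) applies.

(2) The torsion of $\Pic X$ is finite, because an abelian variety has finitely
many torsion points over $K$ and the N\'eron--Severi group is finitely generated.

(3) Here $(i,n)=(j,u)$, and the claim is the injectivity of
$\Br X\to\Hom(\Pic X,\Q/\Z)$ for a curve. See \cite{LiCurve}, and
\cite[\S 9]{Saito} for arbitrary characteristic.

(4) The kernel of $\pi_1^{\rm ab}(X)\to\Gal(K)^{\rm ab}$ is finite if $X$ has
good reduction, in any characteristic \cite{Y}. Since $H^2(K,\Z(1))=0$, we can
apply Lemma \ref{top}.
\end{proof}

\subsection*{Elliptic curves}
The two examples of \cite[\S 4]{G} can be adapted to all $K$ and $l$. In both we
use that a divisible subgroup which is orthogonal to $CH^u(X,2u-j)$ is
orthogonal to all of $H^j(X,\Z(u))$, because the cokernel is torsion.

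\begin{example}\label{tatecurve}
Let $E=E_\tau$ be the Tate curve with period $\tau$. The isogenies
$E_{\tau^m}\to E_\tau$ are connected $\Z/m$-torsors, whose classes generate a
subgroup $\Q_l/\Z_l$ of $H^2(E,\Z)$. They are surjective on points over every
finite extension of $K$, so they split at every closed point $z$. By the
projection formula they are orthogonal to $CH^2(E,1)$, which is generated by the
groups $K(z)^\times$. Hence duality fails in degree $(1,0)$, and $E$ is a
counterexample of type $(1,3,2)$.
\end{example}

\begin{example}\label{product}
There are elliptic curves $\mathcal E,\mathcal E'$ over $\OO_K$ with
$\mathcal E[l^\infty]\cong\mathcal E'[l^\infty]$ for all $l$, whose generic
fibers $E,E'$ are not isogenous; the observation goes back to Lubin and Tate
\cite{LT}. Indeed, by Serre--Tate theory the lifts of an ordinary elliptic curve
over $k$ correspond to the extensions over $\OO_K$ of the \'etale part of its
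$p$-divisible group by the multiplicative part. These form a $\Z_p$-module, the
group of points of a one-dimensional formal torus, which contains an element
$\xi$ of infinite order. The uncountably many lifts $a\xi$, $a\in\Z_p^\times$,
have isomorphic $l$-divisible groups for all $l$, and only countably many of
them are isogenous to a given one.

Let $\mathcal X=\mathcal E\times\mathcal E'$, with generic fiber $X$. The
isomorphism and the Weil pairing give
$\mathcal E[m]\times\mathcal E'[m]\to\mu_m$. Let
$c_m\in H^2_{\rm fl}(\mathcal X,\mu_m)$ be the cup product of the two torsors
defined by multiplication by $m$, and $b_m$ its image in $\Br X$. Then
$lb_{lm}=b_m$.

Suppose that $b_l=0$. Then $c_l|_X$ comes from $\Pic X=\Pic E\oplus\Pic E'$. As
it vanishes on $E\times0$ and $0\times E'$, it is zero. But in the Leray
spectral sequence for $X\to E$ it defines, up to sign, the class of the
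non-trivial torsor $l:E\to E$ in $H^1_{\rm fl}(E,E'[l])$, a contradiction.

So the $b_m$ generate a subgroup $\Q_l/\Z_l$ of $\Br X$. They extend to
$\mathcal X$, and $\Br\OO_{K(z)}=0$ for every closed point $z$ of $X$, so they
are orthogonal to $CH_0(X)$. Thus $X$ is a counterexample with good reduction of
type $(2,2,1)$, and by symmetry of type $(2,4,2)$.
\end{example}

From these examples and Lemma \ref{crit}(3) we obtain:

\begin{corollary}\label{central}
There are counterexamples of type $(d,2n-1,n)$ for $2\leq n\leq d+1$, and
counterexamples with good reduction of type $(d,2n,n)$ for $d\geq2$ and
$1\leq n\leq d$.
\end{corollary}

\section{Away from the characteristic}
In this section $l\neq\ch K$. A curve of genus two over an extension of a field
$k_0$ is called \emph{generic over $k_0$} if the moduli point of its Jacobian
has transcendence degree three over $k_0$. This holds for
\begin{equation}\label{eq}
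y^2+h(x)y=g(x),\qquad \deg h\leq3,\ \deg g\leq6,
\end{equation}
if the eleven coefficients are algebraically independent over $k_0$. Every
residue class in $\OO_K$ is uncountable. So if $k_0\subseteq K$ is finitely
generated, every equation \eqref{eq} over $k$ lifts to one over $\OO_K$ which is
generic over $k_0$.

\begin{proposition}\label{generic}
Let $k_0\subseteq L$ be finitely generated fields of characteristic different
from $l$. Let $E$ be an elliptic curve over $k_0$, ordinary if $\ch k_0>0$, and
let $C$ be a curve of genus two over $L$ which is generic over $k_0$. For
$b\geq0$ put
$$U=H^1(\bar C,\Q_l)\otimes H^1(\bar E,\Q_l)^{\otimes b}(n).$$
If $2n\geq b+4$ or $(b,n)=(1,2)$, then $H^1(L,U)=0$.
\end{proposition}

\begin{proof}
If $L'/L$ is finitely generated, then $\Gal(L')\to\Gal(L)$ has open image, so
$H^1(L,U)$ injects into $H^1(L',U)$. We may therefore enlarge $L$, and assume
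that $\mu_{l^2}\subseteq k_0$ and that the Jacobian $A$ of $C$ has a symplectic
level $l^2$ structure. Let $S$ be the corresponding moduli scheme over $k_0$; by
genericity $k_0(S)\subseteq L$. By \cite[IV.5, V.2]{FC}, $S$ is a smooth
geometrically connected threefold, its geometric monodromy is open in
$Sp_4(\Z_l)$, and it is open in an integral projective scheme
$S^*\subseteq\PP^M$ with complement of dimension one.

We first spread $A$ out over a complete curve. Let $Z$ be the scheme of triples
$(s,H_1,H_2)$, where $s\in S^*$ and the $H_\nu$ are hyperplanes through $s$. It
is a $\PP^{M-1}\times\PP^{M-1}$-bundle over $S^*$, and we enlarge $L$ so that it
contains $k_0(Z)$. Let $B_1$ be the generic fiber of the projection of $Z$ to
the space of pairs of hyperplanes. It is a projective curve over the function
field $k_1$ of that space, and $k_1(B_1)=k_0(Z)$. A closed subset of $S^*$ of
dimension at most one has preimage of dimension at most $2M-1$ in $Z$, and this
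preimage misses $B_1$. Hence
\begin{itemize}
\item[$(*)$] every point of $B_1$ maps to a point of $S$ of transcendence
degree at least two over $k_0$.
\end{itemize}
By Bertini's theorem \cite[I.6]{Jou}, applied to the connected finite \'etale
covers of $\bar S$, the curve $B_1$ is smooth and geometrically connected, and
$\pi_1(\bar B_1)\to\pi_1(\bar S)$ is surjective.

Let $k_2$ be generated over $k_1$ by a transcendence basis of $L/k_1(B_1)$.
After finite extensions of $k_2$ and $L$, the field $L$ is the function field of
a smooth, projective, geometrically connected curve $B$ over $k_2$, which is
finite over $B_1\otimes_{k_1}k_2$. Then $A$ extends to an abelian scheme over
$B$, and $V=H^1(\bar C,\Q_l)$ to a lisse sheaf which is pure of weight one. The
image of $\pi_1(\bar B)$ is open in $Sp_4(\Z_l)$, so $H^0(\bar B,V)=0$.

Next we show that every class in $H^1(L,U)$ is unramified on $B$. Its
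restriction to the inertia group at a closed point $x$ lies in
$H^0(k_2(x),U(-1))$. The representation $U(-1)$ has weight $b+3-2n$, so this
group vanishes if $2n\geq b+4$. If $(b,n)=(1,2)$, then it equals
$\Hom(A_x,E)\otimes\Q_l$, by the isogeny theorem of Tate, Zarhin, Mori and
Faltings for finitely generated fields \cite[VI]{FW}, \cite[XII]{MB}. Suppose
that it is non-zero. Then $A_x$ is geometrically the quotient of a product
$E\times E'$ by a finite subgroup scheme. The product is defined over the
algebraic closure of $k_0(j(E'))$. So are all its finite subgroup schemes: in
positive characteristic $E$ is ordinary, so their local-local part is a
Frobenius kernel of $E'$. Hence $A_x$, with its polarization and level
structure, is defined over a field of transcendence degree at most one over
$k_0$. This contradicts $(*)$.

Thus $H^1(L,U)=H^1(\pi_1(B),U)$. Since $H^0(\bar B,U)=0$, this group injects
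into $H^1(\bar B,U)^{\Gal(k_2)}$. As $B$ is complete, $H^1(\bar B,U)$ is pure of
weight $b+2-2n<0$ by \cite{De}, and has no invariants.
\end{proof}

\begin{corollary}\label{gencor}
In the situation of Proposition \ref{generic}, assume that $L\subseteq K$ and
$H^1(K,U)\neq0$. Then $X=(C\times E^b)_K$ is a counterexample of type
$(b+1,b+2,n)$.
\end{corollary}

\begin{proof}
The hyperelliptic involution of $C$ and the maps $-1$ on the factors $E$ are
commuting involutions. Let $\varepsilon$ be the projector to the part where they
all act by $-1$. Then $\varepsilon H^*(\bar X,\Q_l(n))$ is $U$, placed in degree
$b+1$. By the Hochschild--Serre spectral sequence,
$$\varepsilon H^{b+2}((C\times E^b)_{L'},\Q_l(n))=H^1(L',U),$$
functorially in $L'\supseteq L$. A higher Chow cycle on $X$ is defined over a
finitely generated field $L'\subseteq K$, so $\varepsilon$ kills its class by
the proposition. Hence motivic classes do not span $H^{b+2}(X,\Q_l(n))$. Since
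$b+2<2n$, duality fails.
\end{proof}

\subsection*{The case $l\neq p$}
We prove Theorem \ref{main} for $l\neq p$. By alterations \cite{dJ} and the
weight spectral sequence, the eigenvalues of a Frobenius element on
$H^a(\bar X,\Q_l)$ have weights between $0$ and $2\min(a,d)$. They have weight
$a$ if the reduction is good. For an $l$-adic representation $W$ of $\Gal(K)$,
the group $H^2(K,W)$ is the space of coinvariants of $W(-1)$, and
\begin{equation}\label{euler}
\dim H^1(K,W)=\dim H^0(K,W)+\dim H^2(K,W).
\end{equation}
It follows that $H^i(X,\Q_l(n))=0$ if $n>i$ or $n>d+1$, and also if $i<2n-1$ and
the reduction is good; compare \cite{Kahn,GKR}. Together with Proposition
\ref{pos}, this gives all cases in which duality is claimed.

For the converse, by Corollary \ref{central} and Lemma \ref{crit}(3), we need a
counterexample of type $(n-1,n,n)$ for every $n\geq2$, and one of type $(2,3,2)$
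with good reduction. We apply Corollary \ref{gencor}, choosing first $E$ and
then $C$ generic over a field of definition of $E$. By \eqref{euler} and local
duality it suffices to find an invariant in
$$U^\vee(1)=H^1(\bar C,\Q_l)\otimes H^1(\bar E,\Q_l)^{\otimes b}(b+2-n).$$

For the first type, let $b=n-2$, let $E$ be a Tate curve, and let $C$ lift the
equation $y^2+xy=x^5$. The special fiber of the resulting model in the weighted
projective plane is geometrically integral and has a split node, so it carries a
geometrically connected $\Z$-torsor. The associated $\Z/m$-torsors lift to the
model, and their generic fibers are geometrically connected because their
special fibers are geometrically connected and reduced. Thus $H^1(\bar C,\Q_l)$
has a non-zero invariant, as does $H^1(\bar E,\Q_l)$.

For the second type, let $(b,n)=(1,2)$. Choose a smooth curve $C_0$ of genus two
over $\F_p$ which covers an elliptic curve $E_0$. We can take $y^2=g(x^2)$ with
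$g$ an irreducible cubic if $p$ is odd, and $y^2+y=(x^2+x)^3$ if $p=2$. Let $E$
be a lift of $E_0$ with transcendental $j$-invariant, and let $C$ lift $C_0$.
The covering defines a non-zero invariant in $U^\vee(1)$. \qed

\section{$p$-adic fields}
Now let $\ch K=0$ and $l=p$. We begin with a lemma on number fields. For a
finite set $S$ of finite places, $G_S$ is the Galois group of the maximal
extension unramified outside $S$.

\begin{lemma}\label{twist}
Let $F$ be a number field containing $\mu_{p^2}$, and $v$ a place above $p$ with
$[F:\Q]\geq2\dim_{\F_p}F_v^\times/p$. Then there are a finite set $S$ containing
the places above $p$ and a non-zero $\chi\in H^1(G_S,\Z/p)$ such that
\begin{enumerate}
\item $\chi_v=0$, and $\chi_w\neq0$ for all $w\in S-\{v\}$;
\item if $y\in H^1(G_S,\Z/p)$ satisfies $y_w\in\F_p\chi_w$ for all
$w\in S-\{v\}$, then $y\in\F_p\chi$.
\end{enumerate}
\end{lemma}

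\begin{proof}
Identify $H^1(F,\Z/p)$ with $F^\times/p$, and write the Hilbert symbols
$(\ ,\ )_w$ additively. Choose $a\in F^\times$ which is a $p$-th power at $v$
and at no other place above $p$. Let $S_1$ consist of the places above $p$ and
those with $p\nmid\ord_w a$. In $H=H^1(G_{S_1},\Z/p)$ consider
\begin{align*}
P&=\{y\mid y_w\in\F_pa_w\text{ for }w\in S_1-\{v\}\},\\
Q&=\{z\mid z_v=0,\ (z,a)_w=0\text{ for }w\in S_1-\{v\}\}.
\end{align*}
These are dual Selmer groups, and $F$ is totally imaginary. The
Greenberg--Wiles formula \cite[8.7.9]{NSW} gives
$$\dim P-\dim Q=\dim F_v^\times/p-1-\tfrac12[F:\Q]\leq0 .$$
Choose $Q'\subseteq Q$ of dimension $s=\dim P$. Two subspaces of equal dimension
have a common complement, so there are linear forms $\sigma_1,\dots,\sigma_s$ on
$H$ which restrict to bases of the duals of both $P$ and $Q'$. By Chebotarev's
theorem they are the Frobenius elements of distinct primes
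$\mathfrak q_1,\dots,\mathfrak q_s\notin S_1$. Choose a further prime
$\mathfrak q_0$ in a suitable ray class, so that
$\mathfrak q_0\mathfrak q_1\cdots\mathfrak q_s=(c)$ with $c$ a $p$-th power at
all places of $S_1$. Put $S=S_1\cup\{\mathfrak q_0,\dots,\mathfrak q_s\}$ and
$\chi=ac$. Then $\chi$ is ramified at each $\mathfrak q_\nu$, and (1) holds.

Let $y$ be as in (2). Subtracting a multiple of $\chi$, we can assume that $y$
is unramified at $\mathfrak q_0$. For $z\in Q'$, the symbol $(z,y)_w$ then
vanishes for $w\neq\mathfrak q_1,\dots,\mathfrak q_s$. The reciprocity law gives
$\sum_{\nu=1}^s\ord_{\mathfrak q_\nu}(y)\,\sigma_\nu(z)=0$. Since the
$\sigma_\nu$ are independent on $Q'$, the class $y$ is unramified at all
$\mathfrak q_\nu$, and so $y\in P$. At $\mathfrak q_\nu$ it is an unramified
multiple of a ramified character, hence zero. Thus $\sigma_\nu(y)=0$ for all
$\nu$, and $y=0$.
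\end{proof}

\begin{proposition}\label{point}
For $n\geq2$, motivic classes span $H^1(K,\Q_p(n))$. Equivalently,
$H^2(K,\Z(n))\{p\}$ is finite.
\end{proposition}

\begin{proof}
Corestriction from a finite extension is surjective and preserves motivic
classes, so we can assume that $\mu_{p^2}\subseteq K$. Choose a dense number
field $F\subseteq K=F_v$ containing $\mu_{p^2}$, of degree large enough for
Lemma \ref{twist}, and take $S$ and $\chi$ from the lemma. Let $R=\Z_p[\zeta]$
with $\zeta$ a primitive $p$-th root of unity, and $\pi=\zeta-1$. Let $T$ be
$\Z_p(n)\otimes R$ twisted by the character $\zeta^\chi$, and
$D=\Hom(T,\mu_{p^\infty})$. An element $g\in G_S$ acts on ${}_{\pi^2}D$ by
$1-\chi(g)\pi$. Therefore ${}_\pi D=\Z/p$, and the connecting map of
$$0\to\Z/p\to D\xrightarrow{\ \pi\ }D\to0$$
sends ${}_\pi D$ onto $\F_p\chi$. Moreover $H^0(F_w,D)={}_\pi D$ whenever
$\chi_w\neq0$.

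We claim that $H^1(G_S,D)\to\bigoplus_{w\in S-\{v\}}H^1(F_w,D)$ is injective. An
element of the kernel which is killed by $\pi$ comes from some
$y\in H^1(G_S,\Z/p)$, and $y_w\in\F_p\chi_w$ for $w\in S-\{v\}$ by the above. By
the lemma $y\in\F_p\chi$, so its image is zero. This proves the claim.

By Poitou--Tate duality \cite[8.6.10]{NSW}, the sequence
$$H^1(G_S,T)\to\bigoplus_{w\in S}H^1(F_w,T)\to\Hom(H^1(G_S,D),\Q/\Z)$$
is exact. By the claim, the second map is already surjective on the sum over
$w\neq v$. Hence $H^1(G_S,T)$ surjects onto $H^1(K,T)=H^1(K,\Z_p(n))\otimes R$.

Since $\chi_v=0$, the field $F'$ cut out by $\chi$ embeds into $K$, and our
surjection factors through $H^1(\OO_{F',S},\Z_p(n))\otimes R$. By the theorem of
Soul\'e, see \cite[VI.8.2]{W}, $H^1(\OO_{F',S},\Q_p(n))$ is spanned by the image
of $K_{2n-1}(F')_\Q=H^1(F',\Z(n))_\Q$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $l=p$ and $\ch K=0$]
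By the Hodge--Tate decomposition, $H^1(\bar X,\Q_p(w))$ has no Galois invariants
for $w\neq0,1$. For $n\geq2$ we get $H^1(X,\Q_p(n))=H^1(K,\Q_p(n))$, so duality
holds in degree $(1,n)$ by Proposition \ref{point}. For $n\geq d+2$ we have
$u<0$, and the cokernels in Lemma \ref{top} embed into the finite group
$H^0(K,H^1(\bar X,\Q_p/\Z_p(u)))$. By Proposition \ref{point} that lemma
applies, so duality holds in degree $(2d+1,n)$. The other positive cases are in
Proposition \ref{pos}.

Conversely, $H^1(K,U)\neq0$ for every non-zero $p$-adic representation $U$, by
the Euler characteristic formula. Corollary \ref{gencor}, with $b=0,1$ and
curves of good reduction, gives counterexamples of types $(1,2,n)$ and $(2,3,n)$
for all $n\geq2$. By Lemma \ref{crit}(3) we obtain all types with
$2\leq i\leq2d$ and $i<2n$. The remaining types are in Corollary \ref{central}.
\end{proof}

\section{Local fields of characteristic $p$}\label{charp}
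Finally let $K=k((t))$ and $l=p$. We first prove Proposition \ref{finite}. It is
close to the dualities of Kato \cite{Kato} and Suzuki, which are discussed in
the introduction of \cite{Laz}. We give a direct proof by Milne's method
\cite{Mi}; the additional point is that certain images are closed.

Let $\Lambda=W_r(k)((t))$, with the Frobenius lift $\sigma$ given by
$t\mapsto t^p$. Finitely generated $\Lambda$-modules have finite length and are
locally compact groups. Their submodules are closed, and linear and
$\sigma$-linear maps are continuous.

\begin{lemma}\label{closed}
Let $\lambda,\varphi:M\to M'$ be a linear and a $\sigma$-linear map of finitely
generated $\Lambda$-modules. Then $\varphi-\lambda$ has closed image.
\end{lemma}

\begin{proof}
The kernel $M_0$ of $\varphi$ is a submodule, and the image of $\varphi-\lambda$
contains $\lambda M_0$. Passing to $M/M_0\to M'/\lambda M_0$ and using induction
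on the length, we can assume that $\varphi$ is injective. It is then an
injective linear map $M\to\sigma_*M'$, hence a closed embedding. Choose compact
open $W_r(k)[[t]]$-submodules $M_1\subseteq M$ and $M_1'\subseteq M'$ with
$\lambda M_1\subseteq M_1'$, and an integer $c$ with
$\varphi^{-1}M_1'\subseteq t^{-c}M_1$. If $x$ has a pole of order $s$ with
respect to $M_1$, then $\lambda x$ has a pole of order at most $s$, and
$\varphi x$ one of order greater than $p(s-c-1)$. So $\varphi-\lambda$ is proper.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Put $N=d+1$; we can assume that $0\leq n\leq N$. All differential forms are
absolute. Locally, $t$ and \'etale coordinates of $X/K$ form a $p$-basis. So the
de Rham--Witt sheaves of $X$ arise by flat base change from those of
$\mathbb A^N_k$, and the local results of \cite{Il,Ek} apply to them; see
\cite[\S 4]{Kato}. The sheaves $\nu_r(n)$ and $\nu_r(u)$ are resolved by
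\begin{align*}
P&=\big[\,W_r\Omega^n\xrightarrow{\ F-1\ }W_r\Omega^n/dV^{r-1}\Omega^{n-1}\,\big],\\
Q&=\big[\,FW_{r+1}\Omega^u\xrightarrow{\ 1-C\ }W_r\Omega^u\,\big],
\end{align*}
where $CF$ is the restriction map \cite[\S 1]{CTSS}, \cite[\S 4]{Kato}. In
particular $\nu_r(N)$ is resolved by $[\omega\xrightarrow{1-C}\omega]$ with
$\omega=W_r\Omega^N$. The product extends to a pairing of complexes, given by
$xz$ on $P^0\times Q^0$ and $P^0\times Q^1$, and by $C(xz)$ on $P^1\times Q^0$.

The ring $W_r(K)$ is finite over $\Lambda$ via $t\mapsto[t]$. Letting $\Lambda$
act through $\sigma$, the cohomology groups of the terms of these complexes
become finitely generated $\Lambda$-modules, which vanish above degree $d$. The
trace map identifies $H^N(X,\nu_r(N))=H^d(X,\omega)/(1-C)$ with $\Z/p^r$. For
$r=1$ this holds because $H^d(X,\Omega^N)=\Omega^1_K$, and it follows in general
by induction. The resulting character $\psi$ of $H^d(X,\omega)$ satisfies
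$\psi C=\psi$, and it is non-trivial on the image of $H^d(X,\Omega^N)$ under
$p^{r-1}:\Omega^N\to\omega$. It is continuous, because its kernel is a countable
union of compact sets and has finite index, hence is open by Baire's theorem.

By Ekedahl \cite[I.4, II.2]{Ek}, the functor
$R\mathcal Hom_{W_r\OO}(-,\omega)$ takes $\OO_X$ to $\Omega^N$, and
$W_r\Omega^n$ to $W_r\Omega^u$. For a coherent $W_r\OO_X$-module $\mathcal F$,
the character $\psi$ makes $H^a(X,\mathcal F)$ and
$\Ext^{d-a}(\mathcal F,\omega)$ Pontrjagin dual. Indeed, the five lemma reduces
this to $\OO_X$-modules, for which it is Serre duality over $K$. Hence
$H^a(X,P^0)$ is dual to $H^{d-a}(X,Q^1)$.

Next, by \cite[I.3]{Il}, the maps $dV^{r-1}$ and $F^{r-1}d$ give isomorphisms
$$\Omega^{n-1}/Z_r\Omega^{n-1}\cong dV^{r-1}\Omega^{n-1},\qquad
W_r\Omega^u/Q^0\cong B_r\Omega^{u+1},$$
and we have
$$C(dV^{r-1}y\cdot z)=\pm p^{r-1}C^r(y\wedge F^{r-1}dz).$$
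The pairing $C^r(-\wedge-)$ is a perfect pairing of the vector bundles
$\Omega^{n-1}/Z_r\Omega^{n-1}$ and $B_r\Omega^{u+1}$ with values in $\Omega^N$,
where $\OO_X$ acts on both bundles through the $r$-th power of Frobenius. Serre
duality and the five lemma now show that $H^a(X,P^1)$ is dual to
$H^{d-a}(X,Q^0)$. Under these dualities $F-1$ and $1-C$ are adjoint up to sign.

Let $0\neq x\in H^a(X,\nu_r(n))$. If its image in $H^a(X,P^0)$ is non-zero, then
$x$ pairs non-trivially with a class coming from $H^{d-a}(X,Q^1)$. Otherwise $x$
comes from some $x'\in H^{a-1}(X,P^1)$ outside the image of $F-1$. That image is
closed by Lemma \ref{closed}, so some $z\in H^{N-a}(X,Q^0)$ annihilates it but
not $x'$. Then $(1-C)z=0$, and a lift of $z$ to $H^{N-a}(X,\nu_r(u))$ pairs
non-trivially with $x$. Exchanging $n$ and $u$ gives the other side.
\end{proof}

\subsection*{Constant varieties}
Let $q=|k|$, and let $\phi\in\Gal(\bar k/k)$ be the arithmetic Frobenius. For
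the ring of integers $R$ of a finite extension of $\Q_p$, put
$H^a(-,R(w))=H^a(-,\Z_p(w))\otimes R$.

\begin{proposition}\label{constant}
Let $Y$ be smooth, projective and geometrically connected of dimension $d$ over
$k$. Suppose that there are $c\in R^\times$ and classes
$$\beta\in H^{i-1}(\bar Y,R(n-1)),\qquad \gamma\in H^{j-1}(\bar Y,R(u))$$
with $\phi\beta=c^{-1}\beta$, $\phi\gamma=c\gamma$ and
$\deg(\beta\cup\gamma)\neq0$. If $c$ is neither a root of unity nor a Weil
number of absolute value $q^{1/2}$, then $T_pH^{i+1}(Y_K,\Z(n))\neq0$.
\end{proposition}

\begin{proof}
Let $K'=K\otimes_k\bar k$, and consider the torsion free module
$$M=H^1(K',R(1))=(\varprojlim K'^\times/p^r)\otimes R.$$
The formula $\rho(\xi)=f_*(\xi\cup\gamma)$ defines a map
$\rho:H^i(Y_K,R(n))\to M$, which is induced by maps $\rho_r$ with finite
coefficients.

We claim that $\rho$ kills motivic classes. A multiple of a motivic class $\xi$
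is defined over $Y\times S$ for a smooth $k$-scheme $S$ with function field in
$K$. So a multiple of $\rho(\xi)$ comes from a class $z\in H^1(\bar S,R(1))$
with $\phi z=cz$. This group injects into the corresponding group of every
finite separable extension of the function field. By \cite{dJ} we can therefore
assume that $S$ has a smooth projective compactification $S'$. The divisor of
$z$ is an $R$-linear combination of the finitely many components of
$\bar S'-\bar S$, and it vanishes because $c$ is not a root of unity. Hence
$z\in T_p\Pic(\bar S')\otimes R$. The eigenvalues of $\phi$ on this free module
are Weil numbers of absolute value $q^{1/2}$, so $z=0$. This proves the claim,
and shows that $\rho_r$ kills $I^i_{p^r}(n)\otimes R$ for all $r$.

On the other hand, the Artin--Hasse exponential makes $W(k')$ a direct factor of
$k'((t))^\times$, functorially in the finite field $k'$. Hence
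$W(\bar k)\otimes_{\Z_p}R$ embeds equivariantly into $M$, and by Lang's theorem
it contains an element $\epsilon\neq0$ with $\phi\epsilon=c\epsilon$. The class
$\beta\cup\epsilon\in H^i(Y_{K'},R(n))$ is fixed by $\phi$. Since
$R\Gamma(Y_K,\Z_p(n))$ is the fiber of $\phi-1$ on $R\Gamma(Y_{K'},\Z_p(n))$, it
lifts to some $\eta\in H^i(Y_K,R(n))$. We have
$\rho(\eta)=\pm\deg(\beta\cup\gamma)\,\epsilon\neq0$. So for some $r$ the
reduction of $\eta$ does not lie in $I^i_{p^r}(n)\otimes R$, and $\eta$ has
non-zero image in $T_pH^{i+1}(Y_K,\Z(n))\otimes R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $l=p=\ch K$]
The group $H^i(X,\Z/p^r(n))=H^{i-n}(X,\nu_r(n))$ vanishes if $n>i$ or $n>d+1$.
Together with Proposition \ref{pos}, this gives all cases in which duality is
claimed. By Corollary \ref{central} and Lemma \ref{crit}(3), it remains to find
counterexamples with good reduction of types $(n-1,n,n)$ for $n\geq2$, and of
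type $(2,3,2)$.

Let $Y$ be an ordinary abelian variety of dimension $d$ over $k$, and let
$\alpha_1,\dots,\alpha_d\in R$ be those eigenvalues of its Frobenius which are
$p$-adic units. The group $H^a(\bar Y,\Q_p(w))$ is the part of rational
crystalline cohomology on which the crystalline Frobenius acts by $p^w$
\cite[II.5]{Il}. So the sum of the groups $H^a(\bar Y,R(w))_\Q$ is the exterior
algebra on classes
$$\omega_s\in H^1(\bar Y,R(1)),\quad\theta_s\in H^1(\bar Y,R(0)),\qquad
1\leq s\leq d,$$
on which $\phi$ acts by $\alpha_s$ and $\alpha_s^{-1}$, respectively.

For $d=n-1$ take $\beta=\omega_1\cdots\omega_d$ and
$\gamma=\theta_1\cdots\theta_d$. Then $c$ has absolute value $q^{-d/2}<1$. For
the type $(2,3,2)$ let $Y$ be an absolutely simple ordinary abelian surface,
which exists over every finite field \cite{HZ}, and take
$\beta=\omega_1\theta_2$ and $\gamma=\omega_2\theta_1$. Then
$c=\alpha_2/\alpha_1$ has absolute value one. It is not a root of unity, because
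every power of the Frobenius of $Y$ has distinct eigenvalues. In both cases
$Y_K$ is a counterexample by Proposition \ref{constant} and Lemma \ref{crit}(2).
\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{As} M. Asakura, Quintic surface over $p$-adic local fields with infinite $p$-primary torsion in the Chow group of $0$-cycles, arXiv:1005.3362.
\bibitem{AS} M. Asakura, S. Saito, Surfaces over a $p$-adic field with infinite torsion in the Chow group of $0$-cycles, Algebra Number Theory 1 (2007).
\bibitem{CTSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, C. Soul\'e, Torsion dans le groupe de Chow de codimension deux, Duke Math. J. 50 (1983).
\bibitem{De} P. Deligne, La conjecture de Weil II, Publ. Math. IHES 52 (1980).
\bibitem{Ek} T. Ekedahl, On the multiplicative properties of the de Rham--Witt complex I, Ark. Mat. 22 (1984).
\bibitem{FC} G. Faltings, C.-L. Chai, Degeneration of abelian varieties, Springer, 1990.
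\bibitem{FW} G. Faltings, G. W\"ustholz et al., Rational points, Vieweg, 1984.
\bibitem{G} T. Geisser, Duality of integral \'etale motivic cohomology, arXiv:1712.09021.
\bibitem{GLp} T. Geisser, M. Levine, The $K$-theory of fields in characteristic $p$, Invent. Math. 139 (2000).
\bibitem{GLl} T. Geisser, M. Levine, The Bloch--Kato conjecture and a theorem of Suslin--Voevodsky, J. Reine Angew. Math. 530 (2001).
\bibitem{Gros} M. Gros, Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique, M\'em. Soc. Math. France 21 (1985).
\bibitem{GKR} R. Gupta, A. Krishna, J. Rathore, Motivic cohomology and $K$-groups of varieties over higher local fields, arXiv:2603.21000.
\bibitem{HZ} E. Howe, H. Zhu, On the existence of absolutely simple abelian varieties of a given dimension over an arbitrary field, J. Number Theory 92 (2002).
\bibitem{Il} L. Illusie, Complexe de de Rham--Witt et cohomologie cristalline, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).
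\bibitem{Ja} U. Jannsen, Continuous \'etale cohomology, Math. Ann. 280 (1988).
\bibitem{dJ} A. J. de Jong, Smoothness, semi-stability and alterations, Publ. Math. IHES 83 (1996).
\bibitem{Jou} J.-P. Jouanolou, Th\'eor\`emes de Bertini et applications, Birkh\"auser, 1983.
\bibitem{Kahn} B. Kahn, Some finiteness results for \'etale cohomology, J. Number Theory 99 (2003).
\bibitem{Kato} K. Kato, Duality theories for the $p$-primary \'etale cohomology I, in: Algebraic and topological theories, Kinokuniya, 1986.
\bibitem{Laz} C. Lazda, Local Tate duality for syntomic cohomology in positive characteristic, arXiv:2610.21622.
\bibitem{LiCurve} S. Lichtenbaum, Duality theorems for curves over $p$-adic fields, Invent. Math. 7 (1969).
\bibitem{LiMC} S. Lichtenbaum, Values of zeta-functions at non-negative integers, in: Lecture Notes in Math. 1068, Springer, 1984.
\bibitem{LT} J. Lubin, J. Tate, Formal moduli for one-parameter formal Lie groups, Bull. Soc. Math. France 94 (1966).
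\bibitem{MR} B. Mazur, K. Rubin, Diophantine stability, Amer. J. Math. 140 (2018).
\bibitem{Me} A. Merkurjev, On the torsion in $K_2$ of local fields, Ann. of Math. 118 (1983).
\bibitem{Mi} J. Milne, Duality in the flat cohomology of a surface, Ann. Sci. \'Ecole Norm. Sup. 9 (1976).
\bibitem{MB} L. Moret-Bailly, Pinceaux de vari\'et\'es ab\'eliennes, Ast\'erisque 129 (1985).
\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, Cohomology of number fields, 2nd ed., Springer, 2008.
\bibitem{Saito} S. Saito, Arithmetic on two dimensional local rings, Invent. Math. 85 (1986).
\bibitem{W} C. Weibel, The $K$-book, Amer. Math. Soc., 2013.
\bibitem{Y} T. Yoshida, Finiteness theorems in the class field theory of varieties over local fields, J. Number Theory 101 (2003).
\end{thebibliography}

\end{document}
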